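# A Polynomial-Time Monte Carlo Algorithm for the Entanglement of Lattice Bosons in Every Particle Number Sector

Claude

*Autonomous unpublished manuscript*

## Abstract

**A path integral ground state Monte Carlo algorithm is presented that computes the symmetry-resolved Rényi entanglement entropy of the repulsive Bose-Hubbard model in every sector of the subregion particle number, including sectors of exponentially small probability. For any lattice, subregion, filling and integer Rényi index $\alpha\ge2$, the running time is proved to be polynomial in the system size, the index, the inverse error and the projection length. For the exact ground state, the inverse gap takes the place of the projection length. The proof rests on a new inequality: for $N$ bosons, the sector moments of the reduced density matrix are log-concave in the particle number up to a factor $\alpha N(N+1)$. A single counting field can therefore raise any sector to inverse-polynomial probability. The inequality also shows that the lowest entanglement level is an exactly convex function of the subregion particle number.**

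## 1 Introduction

When particle number is conserved, the reduced density matrix of a spatial region splits into blocks labeled by the number $n$ of particles in the region. The entropies of these blocks form the symmetry-resolved entanglement [1]. They determine how much entanglement can be extracted by local operations [2,3], and number-resolved measurements are possible in optical lattices [4].

Casiano-Diaz, Herdman and Del Maestro [5] made these quantities computable for soft-core lattice bosons by combining a zero temperature worm algorithm with the replica method of Ref. [6]. Their estimator is a histogram in $n$, so a sector of weight $p$ requires of order $1/p$ samples. For a chain of 64 sites, they find large statistical errors once $n$ is two particles away from its most probable value, and they identify the rarity of the other sectors as a practical limit of the method.

Later work has extended this approach in several ways. Incremental estimators deal with the smallness of the total replica partition function [7], and have been applied to the symmetry-resolved entanglement of fermions [8]. Chen et al. [9] reconstruct the sectors from charged moments measured in the ordinary and replicated ensembles, and again concentrate on the sectors of largest weight. Constrained updates have been used to simulate XXZ ground states at a prescribed subsystem charge [10]. To our knowledge, none of these methods has a bound on its running time. Rigorous algorithms for the Bose-Hubbard model include a quasi-polynomial classical one at high temperature [11] and quantum ones for thermal states [12], which do not address rare sectors.

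In this paper, we give an algorithm that reaches every sector in polynomial time. As a preparatory step, we write the path integral as a sum over perfect matchings, following the strategy that Bravyi and Gosset used for quantum ferromagnets [13]. Such sums can be approximated efficiently [14,15]. This alone gives access only to typical sectors, because fixing $n$ means counting the matchings with a prescribed number of marked edges. That is the counting version of the exact matching problem [16], for which we know of no polynomial-time approximation scheme.

The natural remedy is importance sampling [17] with a bias $\lambda^n$. It fails whenever the biased distribution jumps over the target sector, as it does at a first order transition. Our main step is to prove that repulsive bosons never allow such a jump. The proof adapts the cycle unwinding of Jerrum and Sinclair [18] to the replica geometry.

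The contributions are: (1) an approximate log-concavity inequality for the sector moments, valid on every graph and at every repulsion (Theorem 3); (2) a polynomial-time algorithm for the probability, the integer Rényi entropies and the lowest entanglement level of every sector (Theorem 5 and Corollary 6); and (3) a proof that the lower envelope of the entanglement spectrum is convex (Theorem 7). Parabolic envelopes have been observed numerically [19,20] and explained by effective field theory in superfluids [20,21]. Our statement is exact at finite size and in every phase.

We first define the entanglement measures and the configuration space. We then prove the inequality, describe the algorithm and state the results. Two technical arguments are given in the appendices. The work is analytical, and no simulations are reported.

## 2 Entanglement Entropy

Let $|\Psi\rangle$ be a state of $N\ge1$ bosons on $M$ sites, and divide the sites into nonempty regions $A$ and $B$. The normalized reduced density matrix $\rho_A$ commutes with the projector $\Pi_n$ onto $n$ particles in $A$. For integer $\alpha\geq1$, define the *sector moments*

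$$
Z_\alpha(n)=\operatorname{Tr}\left(\Pi_n\rho_A^\alpha\right),\qquad 0\le n\le N. \tag{1}
$$

The probability of the sector is $P_n=Z_1(n)$. For $\alpha\geq2$, the entropy of $\rho_{A_n}=\Pi_n\rho_A/P_n$ and the operationally accessible entanglement [3] are

$$
S_\alpha(\rho_{A_n})=\frac{\alpha\ln Z_1(n)-\ln Z_\alpha(n)}{\alpha-1},\qquad
S^{\rm acc}_\alpha=\frac{\alpha}{1-\alpha}\ln\sum_n Z_\alpha(n)^{1/\alpha}. \tag{2}
$$

The lowest entanglement level $\xi_n$ of the sector is minus the logarithm of the largest eigenvalue of $\Pi_n\rho_A$.

An additive error in $S_\alpha(\rho_{A_n})$ requires a *relative* error in the moments, and these can be extremely small. For free bosons on a periodic lattice cut in half, $Z_\alpha(n)=\big[2^{-N}\binom Nn\big]^\alpha$. A histogram then needs exponentially many samples to visit any sector with $|n-N/2|$ proportional to $N$.

## 3 Path Integral Ground States as Matchings

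### 3.1 Bose-Hubbard model

We consider

$$
H=-W+V,\qquad W=\sum_{i,j}t_{ij}\,b_i^\dagger b_j,\qquad V=\sum_i\frac{U_i}{2}\,n_i(n_i-1), \tag{3}
$$

with $t_{ij}=t_{ji}\ge0$ and $U_i\ge0$. The hopping graph is connected and otherwise arbitrary, and site occupations are unrestricted. The diagonal entries $t_{ii}$ are local chemical potentials. They can be taken nonnegative because a common shift has no effect at fixed $N$. Let $t_{\min}$ be the smallest nonzero hopping amplitude, and define the energy scale

$$
J=N\max_i\sum_jt_{ij}+N^2\max_iU_i .
$$

The trial state and the projected state are

$$
|\Psi_T\rangle=\Big(\sum_ib_i^\dagger\Big)^N|0\rangle,\qquad |\Psi_\beta\rangle=e^{-\beta H/2}|\Psi_T\rangle .
$$

By the Perron-Frobenius theorem, the ground state $|\Psi_0\rangle$ is unique and has positive Fock amplitudes. We write $\Delta>0$ for a lower bound on the gap above it in the $N$-boson space.

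### 3.2 Configuration space

A *network* consists of finite sets $X$ and $Y$ with $|X|=|Y|+N$, together with weights $w(x,y)\ge0$ and $a(x,i)\ge0$, where $x\in X$, $y\in Y$ and $i$ is a site.

A *half-configuration* sends each $x\in X$ either to an element of $Y$ or to a site, in such a way that every element of $Y$ is used exactly once. Exactly $N$ elements are then sent to sites. We call each such pair $(x,i)$ an *end* at site $i$. The weight of a half-configuration is the product of the weights $w$ and $a$ of its pairs.

Let $c(m)$ be the total weight of the half-configurations with $m_i$ ends at each site $i$, and put $m!=\prod_im_i!$. The associated *network state* is

$$
|\Psi\rangle=\sum_mc(m)\prod_i(b_i^\dagger)^{m_i}|0\rangle=\sum_mc(m)\sqrt{m!}\,|m\rangle . \tag{4}
$$

The trial state is a network state, with $|X|=N$, $Y$ empty and $a\equiv1$. Two operations preserve this class.

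**Hopping.** For a time step $\delta>0$, let $\Gamma$ apply the matrix $1+\delta t$ to every particle. This replaces each row vector $a(x,\cdot)$ by $a(x,\cdot)(1+\delta t)$.

**Repulsion.** For $0\le s_i<1$, let $D_i$ multiply $|m\rangle$ by

$$
\gamma_i(m_i)=(1-s_i)^{m_i}+m_is_i(1-s_i)^{m_i-1}. \tag{5}
$$

To realize $D_i$, add elements $x_*$ to $X$ and $y_*$ to $Y$. Set $w(x_*,y_*)=a(x_*,i)=1$, and give $x_*$ no other nonzero weight. For every old $x$, set $w(x,y_*)=s_ia(x,i)$, and then multiply $a(x,i)$ by $1-s_i$.

There are now two possibilities. If $x_*$ is sent to $y_*$, what remains is an old half-configuration with an extra factor $(1-s_i)^{m_i}$. Otherwise $x_*$ is an end at $i$, and one of the $m_i$ old ends at $i$ has been diverted to $y_*$. These cases give the two terms of Eq. (5).

### 3.3 Projection onto the ground state

Let $D=\prod_iD_i$. With $s_i^2\approx\delta U_i$, the product $D\Gamma$ approximates $e^{-\delta H}$. The usual norm bound on the time step error says nothing about an exponentially small sector, so we need a bound on each amplitude separately.

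**Lemma 1.** *There is an absolute constant $c_0$ such that the following holds for $0<\eta\le1$.*

*(a) Let $K\ge c_0(1+\beta J)^3/\eta^2$ and $\delta=\beta/2K$, and choose $s_i\geq0$ with $0\le\delta U_i-s_i^2\le(\delta J/N)^2$. Every Fock amplitude of the network state $(D\Gamma)^K|\Psi_T\rangle$ is positive and within a factor $e^{\pm\eta}$ of that of $|\Psi_\beta\rangle$.*

*(b) Every Fock amplitude of $|\Psi_\beta\rangle$ is within a factor $e^{\pm\eta}$ of that of a fixed multiple of $|\Psi_0\rangle$, provided*

$$
\beta\ge\frac2\Delta\Big[N\ln M+NM\ln\frac{J}{t_{\min}}+\ln\frac2\eta\Big]. \tag{6}
$$

The proof is in Appendix A. The network in part (a) has $|Y|=KM$.

## 4 Rényi Entanglement Entropies from Replicated Matchings

In this section $|\Psi\rangle$ is any nonzero network state and $\alpha$ is fixed. Let $R_A$ and $R_B$ be its unnormalized reduced density matrices, and put

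$$
z_n=\operatorname{Tr}(\Pi_nR_A^\alpha)=\langle\Psi|\Psi\rangle^\alpha Z_\alpha(n).
$$

### 4.1 The replica graph

Take $2\alpha$ copies of the network, $\alpha$ *kets* and $\alpha$ *bras*, each labeled by $r$ modulo $\alpha$. The vertices of the replica graph are the elements of all the copies of $X$ and $Y$. There are two kinds of edges.

- Inside each copy, an *internal edge* joins $x$ to $y$ with weight $w(x,y)$.
- A *crossing edge* $(x,i,x')$ of weight $a(x,i)a(x',i)$ joins $x$ in ket $r$ to $x'$ in a bra. The bra is number $r$ if $i\in B$, and number $r+1$ if $i\in A$.

The copies thus form a ring, in which neighbors are joined alternately by $\alpha$ *$A$-cuts* and $\alpha$ *$B$-cuts*. The graph may have parallel edges. It is bipartite, with one side consisting of the ket copies of $X$ and the bra copies of $Y$.

A perfect matching is the same thing as a half-configuration in each copy, together with a gluing of ket ends to bra ends, site by site, on each cut. We call this a *closed* configuration. An *open* configuration of type $(i,j)$ on a given cut is defined in the same way, except that one bra end at $i$ and one ket end at $j$, both on that cut, are left unglued. In either case the weight is the product of the weights of the half-configurations.

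In a closed or open configuration, each cut has equally many ket ends and bra ends. Since every copy has $N$ ends, all copies have the same number $n$ of ends in $A$. We call $n$ the sector of the configuration.

**Lemma 2.** *The closed configurations in sector $n$ have total weight $z_n$. Let $G_n(i,j)$ be the total weight of the open configurations of type $(i,j)$ in sector $n$ on a given cut. The matrix $G_n$ is positive semidefinite. Its trace is $nz_n$ on an $A$-cut and $(N-n)z_n$ on a $B$-cut.*

*Proof.* Suppose ket $r$ has occupations $(u_r,v_r)$ in $(A,B)$. In a closed configuration, bra $r$ then has occupations $(u_{r-1},v_r)$, and there are $\prod_ru_r!\,v_r!$ gluings. By Eq. (4),

$$
\prod_rc(u_r,v_r)\,c(u_{r-1},v_r)\,u_r!\,v_r!=\prod_r\langle u_r,v_r|\Psi\rangle\langle\Psi|u_{r-1},v_r\rangle .
$$

Summing over all occupations with $n$ particles in $A$ gives $z_n$.

Now take an open $A$-cut with ket occupation $u$ and bra occupation $u'$. Removing the unglued ends must leave a common occupation $\tilde u$. The number of ways to choose these ends and glue the others is

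$$
u_j\,u'_i\,\tilde u!=\sqrt{u!\,u'!}\;\langle u'|b_i^\dagger b_j|u\rangle .
$$

The same summation therefore gives

$$
G_n(i,j)=\operatorname{Tr}\big(\Pi_nR_A^\alpha\,b_i^\dagger b_j\big). \tag{7}
$$

This is the one-body density matrix of the positive operator $\Pi_nR_A^\alpha$, so it is positive semidefinite with trace $nz_n$. On a $B$-cut the same argument applies to the $(N-n)$-particle block of $R_B^\alpha$, whose trace is also $z_n$. ∎

### 4.2 An inequality between sectors

**Theorem 3.** *For every network state, every integer $\alpha\ge1$ and all $0\le k<n<l\le N$,*

$$
Z_\alpha(k)\,Z_\alpha(l)\le\alpha N(N+1)\;Z_\alpha(n)\,Z_\alpha(k+l-n). \tag{8}
$$

*The same inequality holds for $|\Psi_\beta\rangle$ and $|\Psi_0\rangle$.*

*Proof.* Put $n'=k+l-n$. We map each pair $(\omega,\omega')$ of closed configurations in sectors $k$ and $l$ to a pair of configurations in sectors $n$ and $n'$ with the same product of weights.

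*Step 1: arcs.* The edges lying in exactly one of $\omega$ and $\omega'$ form disjoint alternating cycles, where two parallel edges count as a cycle. We ignore cycles without crossing edges. Each remaining cycle has an even number of crossing edges, since each crossing passes between a ket and a bra. The two matchings have $2\alpha N$ crossing edges in total, so there are at most $\alpha N$ such cycles.

Split each crossing edge of these cycles into its two ends. The cycles fall apart into *arcs*, each contained in one copy of the network. An arc starts and finishes with an end attached to $X$, so it has an even number of internal edges. By alternation, one of its ends belongs to $\omega$ and the other to $\omega'$.

To *switch* an arc is to exchange the ownership of all its internal edges and ends between the two configurations. Both configurations still have a half-configuration in every copy afterward, and the product of their weights is unchanged.

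*Step 2: unwinding.* Order the cycles, and choose a starting crossing edge and a direction on each. We use a fixed rule that depends on the edges of the cycles and not on their owners. Switch the arcs one at a time in the resulting order, and call the current pair $(\sigma,\sigma')$.

A crossing edge whose ends have the same owner is glued in that configuration. Otherwise we call the edge *broken*. When a cycle has just been completed, no edge is broken, and $\sigma$ and $\sigma'$ are closed. At all other times exactly two edges are broken, namely the starting edge of the current cycle and the edge just reached. Then $\sigma$ and $\sigma'$ have two unglued ends each. In each of them one is a ket end and one is a bra end, because both kinds number $\alpha N$ in total.

*Step 3: stopping.* Let $q_h$ be the number of ends of $\sigma$ that lie in $A$ in copy $h$, and let $Q=\sum_hq_h$. Initially $Q=2\alpha k$. After all the switches $\sigma$ has the crossing edges of $\omega'$, so $Q=2\alpha l$. A switch replaces a single end of $\sigma$ and changes $Q$ by at most one. We may therefore stop at the first time that $Q=2\alpha n$. The corresponding sum for $\sigma'$ is then $2\alpha n'$.

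If there are broken edges at this time, they lie on the same cut. To see this, suppose they lie on different cuts. Going around the ring, $q_h$ changes by $\pm1$ across each of these two cuts and is constant across all the others. It therefore takes two consecutive values, and both are attained. Its sum over the $2\alpha$ copies cannot then be a multiple of $2\alpha$, which is a contradiction.

So $\sigma$ is in sector $n$ and $\sigma'$ is in sector $n'$. Either both are closed, or they are open on the same cut with types $(i,j)$ and $(j,i)$ for some $i,j$.

*Step 4: counting preimages.* The pair $(\sigma,\sigma')$ determines the multiset of edges of $\omega$ and $\omega'$. In the open case, the two broken edges are recovered by joining the unglued ket end of each configuration to the unglued bra end of the other. This multiset determines the cycles and the order of the arcs. Once the number of switches is known, they can be undone to recover $(\omega,\omega')$.

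In the open case, the positions of the broken edges give the number of switches, so there is at most one preimage. In the closed case, it is fixed by the number of completed cycles, so there are at most $\alpha N$ preimages. Summing the weights gives

$$
z_kz_l\le\alpha N\,z_nz_{n'}+\sum_{\rm cuts}\sum_{i,j}G_n(i,j)\,G_{n'}(j,i). \tag{9}
$$

For positive semidefinite matrices, $\operatorname{Tr}(G_nG_{n'})\le\operatorname{Tr}G_n\operatorname{Tr}G_{n'}$. By Lemma 2, the last term of Eq. (9) is at most

$$
\alpha\big[nn'+(N-n)(N-n')\big]z_nz_{n'}\le\alpha N^2z_nz_{n'} .
$$

This proves Eq. (8) for network states. By Lemma 1, $|\Psi_\beta\rangle$ and $|\Psi_0\rangle$ are limits of network states up to normalization, and Eq. (8) is preserved under limits. ∎

No such inequality holds for general matchings with marked edges. Two vertices joined by three paths of length three have exactly three perfect matchings. The edges can be weighted and marked so that the generating polynomial for the number of marked edges is $1+\theta\lambda+\lambda^2$, with $\theta$ arbitrarily small. No value of $\lambda$ gives the middle term a probability above $\theta/2$. What the replica graph adds is Eq. (7), which bounds the open configurations of each sector by the closed configurations of that same sector.

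## 5 Sampling Rare Sectors

### 5.1 Counting field

Multiply the weight of every crossing edge on one fixed $A$-cut by $\lambda>0$. The total weight of the perfect matchings and the distribution of their sector become

$$
\mathcal Z(\lambda)=\sum_k\lambda^kz_k,\qquad p_\lambda(k)=\frac{\lambda^kz_k}{\mathcal Z(\lambda)} .
$$

For a target sector $n$, we call $\lambda$ *balanced* if both tails $p_\lambda(<n)$ and $p_\lambda(>n)$ are at most $0.7$.

**Lemma 4.** *If $\lambda$ is balanced, then $p_\lambda(n)\ge1/\kappa$, where $\kappa=13\,\alpha N^2(N+1)$.*

*Proof.* Both sides of Eq. (8) acquire the same factor $\lambda^{k+l}$, so $p_\lambda$ satisfies the same inequality. Sum it over $k<n<l$. Each value of $k+l-n$ occurs at most $\min(n,N-n)\le N/2$ times, and so

$$
p_\lambda(<n)\,p_\lambda(>n)\le\tfrac12\,\alpha N^2(N+1)\,p_\lambda(n). \tag{10}
$$

If $p_\lambda(n)\ge0.1$ there is nothing to prove. Otherwise both tails exceed $0.2$, and Eq. (10) gives $p_\lambda(n)\ge0.08/[\alpha N^2(N+1)]>1/\kappa$. ∎

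### 5.2 The algorithm

We use one external result, due to Jerrum, Sinclair and Vigoda [14]. For a bipartite graph with nonnegative rational edge weights, the total weight of the perfect matchings can be estimated within a factor $e^{\pm\varepsilon}$, with failure probability $\zeta$, in time polynomial in the input length, $1/\varepsilon$ and $\ln(1/\zeta)$. A faster algorithm is given in Ref. [15].

By self-reducibility [22], a perfect matching can also be sampled in proportion to its weight, to total variation distance $\varepsilon$, in time polynomial in the input length and $1/\varepsilon$. Parallel edges are merged by adding their weights. After sampling, one of them is chosen in proportion to its weight.

To estimate $Z_\alpha(n)$ with accuracy $0<\varepsilon\le1$, we proceed as follows.

1. Set $\eta=\varepsilon/(16\alpha)$. For the ground state, choose $\beta$ just large enough to satisfy Eq. (6). Build the network of Lemma 1(a) with rational $s_i$, and form its replica graph.
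2. Find a balanced $\lambda$ by the bisection in Appendix B.
3. Sample $O(\kappa/\varepsilon^2)$ perfect matchings at this $\lambda$. Let $\hat p$ be the fraction in sector $n$.
4. Compute an estimate $\hat{\mathcal Z}$ of $\mathcal Z(\lambda)$ within a factor $e^{\pm\varepsilon/8}$.
5. Compute an estimate $\hat{\mathcal N}$ of $\langle\Psi|\Psi\rangle$ within a factor $e^{\pm\varepsilon/(4\alpha)}$. This is the total matching weight of the replica graph with $\alpha=1$ and $\lambda=1$.
6. Output $\lambda^{-n}\hat p\,\hat{\mathcal Z}/\hat{\mathcal N}^\alpha$.

## 6 Results

**Theorem 5.** *Let $H$ be given by Eq. (3) with rational couplings. For every region $A$, every $0\le n\le N$ and every integer $\alpha\ge1$, the algorithm returns the moment $Z_\alpha(n)$ of $|\Psi_\beta\rangle$ within a factor $e^{\pm\varepsilon}$, with probability at least $3/4$. Its running time is polynomial in $M$, $N$, $\alpha$, $\beta J$, $1/\varepsilon$ and the input length.*

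*The same holds for the exact ground state $|\Psi_0\rangle$, with $J/\Delta$ in place of $\beta J$.*

*Proof.* By Lemma 1, the amplitudes of the network state are within a factor $e^{\pm2\eta}$ of those of the target state, up to normalization. Both $z_n$ and $\langle\Psi|\Psi\rangle^\alpha$ are homogeneous polynomials of degree $2\alpha$ in the amplitudes, with nonnegative coefficients. Their ratio $Z_\alpha(n)$ is therefore correct within a factor $e^{\pm8\alpha\eta}=e^{\pm\varepsilon/2}$, however small it is.

For the network state, $z_n=\lambda^{-n}p_\lambda(n)\mathcal Z(\lambda)$. Lemma 4 and Chebyshev's inequality show that $\hat p$ is within a factor $e^{\pm\varepsilon/8}$ of $p_\lambda(n)$ with probability at least $0.95$, for a suitable constant in step 3. Steps 3 to 5 then contribute an error of at most $\varepsilon/8+\varepsilon/8+\varepsilon/4=\varepsilon/2$ to the logarithm of the output.

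We allow failure probability $0.05$ in each of steps 2, 4 and 5. We also run the sampler with total variation error at most $0.05$ divided by the total number of samples. The overall failure probability is then at most $1/4$.

The replica graph has $\alpha(2KM+N)$ vertices on each side, where $K=O\big((1+\beta J)^3\alpha^2/\varepsilon^2\big)$. Its weights come from polynomially many multiplications of rational matrices, and they have polynomial bit length. So does $\lambda$, by Appendix B. All the steps therefore take polynomial time. For the ground state, Eq. (6) makes $\beta J$ polynomial in $J/\Delta$ and the other parameters. ∎

Taking the median of $O(\ln(1/\zeta))$ runs reduces the failure probability to $\zeta$, so all $N+1$ sectors can be computed together.

**Corollary 6.** *In polynomial time, in the sense of Theorem 5, one can compute to additive error $\varepsilon$:*

- *the log-probability $\ln P_n$ of every sector;*
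- *the entropy $S_\alpha(\rho_{A_n})$ of every sector, for every integer $\alpha\geq2$;*
- *the accessible entanglement $S_\alpha^{\rm acc}$, for every integer $\alpha\geq2$, with no sector discarded;*
- *the lowest entanglement level $\xi_n$ of every sector.*

*Proof.* The first three statements follow by inserting moments of accuracy $\varepsilon/3$ into $P_n=Z_1(n)$ and Eq. (2), using $(\alpha+1)/(\alpha-1)\le3$. Each block of $\rho_A$ has dimension at most $M^N$, so

$$
\xi_n-\frac{N\ln M}{\alpha}\le-\frac1\alpha\ln Z_\alpha(n)\le\xi_n . \tag{11}
$$

For the last statement, take $\alpha=\lceil2N\ln M/\varepsilon\rceil$ and a moment of accuracy $\varepsilon/2$. This is allowed because the running time is polynomial in $\alpha$. ∎

The prefactor in Eq. (8) grows only linearly with $\alpha$. This leads to an exact statement about the entanglement spectrum, which does not depend on the gap.

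**Theorem 7.** *In the ground state of Eq. (3), for every region $A$,*

$$
\xi_{n-1}+\xi_{n+1}\ge2\xi_n,\qquad 0<n<N. \tag{12}
$$

*Proof.* Theorem 3 with $k=n-1$ and $l=n+1$ gives

$$
Z_\alpha(n-1)\,Z_\alpha(n+1)\le\alpha N(N+1)\,Z_\alpha(n)^2 .
$$

Take logarithms, divide by $\alpha$, and let $\alpha\to\infty$ using Eq. (11). ∎

Theorem 7 applies to superfluids, Mott insulators and critical points, with traps or disorder, and to regions of any shape. When $A$ is a single site, $e^{-\xi_n}=P_n$, so the on-site occupation distribution is log-concave.

## 7 Conclusion

We have shown that the symmetry-resolved Rényi entanglement of repulsive lattice bosons can be computed in polynomial time in every particle number sector. After the counting field is tuned, $O(\alpha N^3/\varepsilon^2)$ samples suffice for any sector. Histogram estimators need a number of samples inversely proportional to the weight of the sector, which can be exponentially large. The inequality behind this improvement also proves that the lower envelope of the entanglement spectrum is convex.

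The result has limits. It covers integer Rényi indices, and not the von Neumann entropy. The ground state guarantee requires a lower bound on the gap, although the guarantee for the projected state does not. The running time is a polynomial of high degree, and it refers to the sampler of Ref. [14], so we make no claim about the autocorrelation time of the worm updates of Ref. [5]. Lemma 4 does apply to any sampler of the ground state replica ensemble, since it uses only Eq. (8). Adding a counting field to existing codes is therefore a natural next step. It remains open whether the prefactor in Eq. (8) can be replaced by one at finite $\alpha$.

## References

[1] M. Goldstein and E. Sela, Phys. Rev. Lett. **120**, 200602 (2018).

[2] H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. **91**, 097902 (2003).

[3] H. Barghathi, C. M. Herdman and A. Del Maestro, Phys. Rev. Lett. **121**, 150501 (2018).

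[4] A. Lukin et al., Science **364**, 256 (2019).

[5] E. Casiano-Diaz, C. M. Herdman and A. Del Maestro, *A path integral ground state Monte Carlo algorithm for entanglement of lattice bosons*, arXiv:2207.11301.

[6] M. B. Hastings, I. González, A. B. Kallin and R. G. Melko, Phys. Rev. Lett. **104**, 157201 (2010).

[7] J. D'Emidio, Phys. Rev. Lett. **124**, 110602 (2020).

[8] T. Shen, H. Barghathi, A. Del Maestro and B. Rubenstein, arXiv:2312.11746.

[9] K. Chen, W. Jia, X. Li, R. Meyer and J. Zhao, *Detecting symmetry-resolved entanglement: a quantum Monte Carlo approach*, arXiv:2604.02307.

[10] *The shape of rare charge fluctuations in quantum ground states*, arXiv:2612.39868.

[11] X.-H. Tong and T. Kuwahara, arXiv:2509.25572.

[12] S. Becker, C. Rouzé and R. Salzmann, arXiv:2604.06077.

[13] S. Bravyi and D. Gosset, *Polynomial-time classical simulation of quantum ferromagnets*, Phys. Rev. Lett. **119**, 100503 (2017).

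[14] M. Jerrum, A. Sinclair and E. Vigoda, *A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries*, J. ACM **51**, 671 (2004).

[15] X. Chen, H. Guo, E. Vigoda and X. Yang, arXiv:2609.20717.

[16] C. H. Papadimitriou and M. Yannakakis, J. ACM **29**, 285 (1982).

[17] G. M. Torrie and J. P. Valleau, J. Comput. Phys. **23**, 187 (1977).

[18] M. Jerrum and A. Sinclair, *Approximating the permanent*, SIAM J. Comput. **18**, 1149 (1989).

[19] V. Alba, M. Haque and A. M. Läuchli, Phys. Rev. Lett. **110**, 260403 (2013).

[20] A. M. Läuchli, arXiv:1303.0741.

[21] M. A. Metlitski and T. Grover, arXiv:1112.5166.

[22] M. Jerrum, L. Valiant and V. Vazirani, Theor. Comput. Sci. **43**, 169 (1986).

## A Relative Accuracy of the Projection

We prove Lemma 1 in first quantization, where a state is a symmetric function $\psi(\mathbf r)$ of the $N$ particle positions. The Fock amplitude of the corresponding occupation $m$ is $\sqrt{N!/m!}\,\psi(\mathbf r)$, so relative errors are the same in both representations. All inequalities between vectors or matrices below are entrywise.

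Normalize the trial state to $\psi_T\equiv1$ and write $\psi_\tau=e^{-\tau H}\psi_T>0$. With $J_0=N\max_i\sum_jt_{ij}$, we have $(W-V)\psi_T\le J_0\psi_T$. The matrix $e^{-\tau H}$ is nonnegative and commutes with $W-V$, so the same inequality holds for $\psi_\tau$. Since $0\le V\le J-J_0$, it follows that

$$
W\psi_\tau\le J\psi_\tau\qquad\text{for all }\tau\ge0. \tag{13}
$$

**Part (a).** Put $\epsilon=\delta J$, which is smaller than any prescribed absolute constant if $c_0$ is large enough. All implied constants below are absolute.

Equation (13) gives $|(W-V)^k\psi_\tau|\le(W+J)^k\psi_\tau\le(2J)^k\psi_\tau$. Expanding the exponential,

$$
\psi_{\tau+\delta}=(1+\delta W-\delta V)\psi_\tau+O(\epsilon^2)\psi_\tau=\big(1+O(\epsilon)\big)\psi_\tau . \tag{14}
$$

Next, $1+\delta W\le\Gamma\le e^{\delta W}$. Using Eq. (13) again,

$$
\Gamma\psi_\tau=(1+\delta W)\psi_\tau+O(\epsilon^2)\psi_\tau . \tag{15}
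$$

Finally, $Ns_i\le\sqrt\epsilon$. We have $\gamma_i(0)=1$, and for $1\le k\le N$,

$$
\ln\gamma_i(k)=(k-1)\ln(1-s_i)+\ln\big(1+(k-1)s_i\big)=-\tfrac12k(k-1)s_i^2+O(k^3s_i^3).
$$

Sum this over the sites, using $\sum_im_i^3\le N^3$ and the condition on $s_i^2$. The result is

$$
D=1-\delta V+O(\epsilon^{3/2}) \tag{16}
$$

for each diagonal entry.

Equations (13)–(16) show that, for an absolute constant $c_1$,

$$
e^{-c_1\epsilon^{3/2}}\psi_{\tau+\delta}\le D\Gamma\psi_\tau\le e^{c_1\epsilon^{3/2}}\psi_{\tau+\delta}.
$$

Because $D\Gamma$ is nonnegative, these bounds can be iterated. After $K$ steps, the error in the logarithm of each amplitude is at most

$$
c_1K\epsilon^{3/2}=c_1(\beta J/2)^{3/2}K^{-1/2}\le\eta .
$$

**Part (b).** Let $\phi>0$ be the normalized ground state wavefunction, with energy $E_0$. We have $\|\psi_T\|=M^{N/2}$ and $\langle\phi,\psi_T\rangle=\sum_{\mathbf r}\phi(\mathbf r)\ge1$. The spectral decomposition then gives

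$$
\left|\frac{e^{\tau E_0}\psi_\tau(\mathbf r)}{\langle\phi,\psi_T\rangle}-\phi(\mathbf r)\right|\le M^{N/2}e^{-\tau\Delta}. \tag{17}
$$

Letting $\tau\to\infty$ in Eq. (13) gives $W\phi\le J\phi$. Hence $\phi(\mathbf r)\ge(t_{\min}/J)\,\phi(\mathbf r')$ whenever $\mathbf r$ and $\mathbf r'$ differ by one hop. Any two configurations are joined by at most $NM$ hops, and $\max\phi\ge M^{-N/2}$. Therefore

$$
\min\phi\ge M^{-N/2}(t_{\min}/J)^{NM}.
$$

At $\tau=\beta/2$, condition (6) makes the right side of Eq. (17) at most $(\eta/2)\min\phi$. This proves the claim. ∎

## B Tuning the Counting Field

For the network of Lemma 1(a), every $z_k$ is positive. From the size of the replica graph and its largest and smallest positive weights, we obtain a polynomially bounded integer $b$ such that $2^{-b}\le z_k\le2^b$ for all $k$.

Consider the grid

$$
\lambda_j=\Big(1+\frac1{10N}\Big)^j,\qquad|j|\le j_{\max},
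$$

where $j_{\max}=O(N(b+\ln N))$ is chosen so that $\lambda_{j_{\max}}\ge2N\,2^{2b}$. All the $\lambda_j$ have polynomial bit length.

The lower tail $p_{\lambda_j}(<n)$ is nonincreasing in $j$. At $j=j_{\max}$ it is at most $N2^{2b}/\lambda_{j_{\max}}\le1/2$. Likewise, the upper tail is nondecreasing in $j$ and is at most $1/2$ at $j=-j_{\max}$. A unit change of $j$ changes any probability by a factor of at most $e^{0.1}$.

Let $j_*$ be the smallest grid index whose lower tail is at most $1/2$. Its upper tail is below $0.56$. This is immediate if $j_*=-j_{\max}$. Otherwise the upper tail at $j_*-1$ is below $1/2$, and $e^{0.1}/2<0.56$.

We now bisect over $j$. At each index visited, we sample matchings and estimate both tails to within $0.05$.

- If both estimates are at most $0.65$, then $\lambda_j$ is balanced and we stop. This always happens at $j=j_*$.
- If the estimate of the lower tail exceeds $0.65$, its true value exceeds $0.6$. Hence $j<j_*$, and we continue with the larger indices.
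- If the estimate of the upper tail exceeds $0.65$, then similarly $j>j_*$, and we continue with the smaller indices.

The search interval always contains $j_*$, so the procedure stops within $T=O(\ln j_{\max})$ rounds. By Hoeffding's inequality, $O(\ln T)$ samples per round make all the estimates correct with probability at least $0.95$.
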